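\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fl}{\mathcal{L}}

\title[Unique ergodicity of free shifts]{Unique ergodicity of free shifts without averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Abadie and Dykema that free shifts on
reduced amalgamated free product C$^*$--algebras are uniquely ergodic relative
to their fixed--point subalgebras. No inequality of Haagerup type and no
averaging is needed: a state is extended to the operators on the free product
module, and the Cauchy--Schwarz inequality is applied to a single word.
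Fidaleo's stronger mixing theorem is obtained at the same time.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an automorphism of a unital C$^*$--algebra $A$. When
$A=C(\Omega)$, the $\alpha$--invariant states correspond to the invariant
probability measures of a homeomorphism of $\Omega$, and one speaks of unique
ergodicity if there is only one of them (see~\cite{Ox}). Abadie and
Dykema~\cite{AD} introduced a noncommutative version that leaves room for a
nontrivial algebra $A^\alpha=\{a\in A\mid\alpha(a)=a\}$ of fixed points. They
call $\alpha$ \emph{uniquely ergodic relative to its fixed--point subalgebra}
when each state of $A^\alpha$ is the restriction of exactly one
$\alpha$--invariant state of $A$.

Their main theorem~\cite[Theorem~6.1]{AD} concerns the reduced free product
$(A,\phi)$, with amalgamation over $B$, of a family of copies of one
C$^*$--algebra indexed by $\ZZ$. It asserts that the automorphism $\alpha$
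shifting these copies has the above property and that $A^\alpha=B$. The
conclusion was strengthened by Fidaleo and Mukhamedov~\cite{FM} and then by
Fidaleo~\cite[Theorem~3.1]{F}, who showed that $\alpha^k(a)$ converges weakly
to $\phi(a)$ for all $a\in A$. The purpose of this note is to give a direct
proof of these known results.

All three papers proceed by estimating the norm of an average of shifted
words. They rely on a version~\cite[Proposition~5.1]{AD} of Haagerup's
inequality~\cite{H1}, which also follows from the work of Ricard and
Xu~\cite{RX}. To prove it, one grades the free product module by length,
expands a word into creation, diagonal and annihilation operators, and
estimates the resulting blocks.

The shortest method we know for estimating such averages is that of
Powers~\cite{P}. It was carried over to free products over the scalars by
Avitzour~\cite{Av}, who already studied free shifts in that setting. Closely
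related arguments give Voiculescu's inequality for sums of free elements
(see~\cite[\S7]{Ju} for the amalgamated case) and a recent bound of Elliott,
Li and Niu~\cite[Lemma~A.2]{ELN} for sums of conjugates of a word by powers of
a Haar unitary. A proof of unique ergodicity by this method has three steps.
One observes that a word has a vanishing corner, deduces a norm bound for sums
of shifted words, and passes from averages back to states. Mixing is then
deduced by a further argument with subsequences, as in~\cite{F}.

We keep only the first of these steps. The corner is cut out by two members of
a sequence of mutually orthogonal projections, and every state tends to zero
along such a sequence. Hence every state tends to zero along the orbit of a
word, and this is the whole proof. The vanishing corner is Powers' idea; for
one letter of a free product it is~\cite[Lemma~2.2]{RX}. The device of
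extending a state to a larger algebra, where the Cauchy--Schwarz inequality
can be brought to bear, is borrowed from work on uniqueness of the trace on
reduced group C$^*$--algebras~\cite{BKKO}, \cite{H2}. Our contribution is the
observation that, for free shifts, these two ideas together make the norm
estimates and the averages unnecessary.

The note is arranged as follows:
section~\ref{sec:group} illustrates the argument on the free group;
section~\ref{sec:constr} fixes notation for amalgamated free products;
section~\ref{sec:shift} contains the entire proof of the theorem;
section~\ref{sec:aves}, which is not needed for that proof, recovers the other
forms of unique ergodicity considered in~\cite{AD}, as well as the inequality
proved there.

\section{The case of $C^*_r(\FF_\infty)$}
\label{sec:group}

Let $\FF_\infty$ be freely generated by $(g_i)_{i\in\ZZ}$, let $\lambda$ be its
left regular representation and let $\alpha(\lambda_{g_i})=\lambda_{g_{i+1}}$.
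Write $S_i$ for the set of group elements whose reduced form begins with
$g_i^{\pm1}$, and $Q_i$ for the projection of $\ell^2(\FF_\infty)$ onto
$\ell^2(S_i)$. Suppose $h\ne e$ begins with $g_i^{\pm1}$ and ends with
$g_j^{\pm1}$. If $x\notin S_j$, then nothing cancels in $hx$, so $hx\in S_i$.
Therefore $\lambda_h=\lambda_hQ_j+Q_i\lambda_h(1-Q_j)$.

Take an $\alpha$--invariant state $\omega$ and extend it in any way to a state
of the bounded operators on $\ell^2(\FF_\infty)$. The same decomposition for
$\alpha^k(\lambda_h)$ and the Cauchy--Schwarz inequality give
\begin{equation}
|\omega(\lambda_h)|=|\omega(\alpha^k(\lambda_h))|
\le\omega(Q_{j+k})^{1/2}+\omega(Q_{i+k})^{1/2}.
\end{equation}
The right--hand side tends to zero as $k\to\infty$, because
$\sum_m\omega(Q_m)\le1$. So the only invariant state is the canonical trace.

\section{Reduced amalgamated free products and their words}
\label{sec:constr}

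This section only recalls Voiculescu's construction~\cite{V}; see
also~\cite[\S4.7]{BO} or~\cite[\S4]{AD}.

Let $(A_i)_{i\in I}$ be unital C$^*$--algebras with a common unital
C$^*$--subalgebra $B$, and let $\phi_i:A_i\to B$ be conditional expectations.
Put $A_i^\circ=\ker\phi_i$. The algebra $A_i$ acts by left multiplication on
the Hilbert $B$--module $E_i=L^2(A_i,\phi_i)$. As is customary, this action is
assumed to be faithful, though this serves only to identify $A_i$ with its
image. Writing $a\mapsto\hat a$ for the canonical map $A_i\to E_i$, we have
$E_i=B\oplus E_i^\circ$, where $E_i^\circ$ is the closure of
$\{\hat a\mid a\in A_i^\circ\}$. The free product module is
\begin{equation}\label{eq:E}
E=B\oplus\bigoplus_{\substack{m\ge1,\ i_1,\ldots,i_m\in I\\ i_l\ne i_{l+1}}}
E_{i_1}^\circ\otimes_B\cdots\otimes_BE_{i_m}^\circ,
\end{equation}
and $\fl(E)$ denotes the C$^*$--algebra of adjointable operators on it.

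\begin{notation}
For $i\in I$, let $F_i$ be the direct sum of those summands in~\eqref{eq:E}
for which $i_1=i$, and let $Q_i\in\fl(E)$ be the projection onto $F_i$. Thus
$F_i^\perp$ is the direct sum of all the other summands, including $B$, and
the projections $Q_i$ are mutually orthogonal.
\end{notation}

One lets $A_i$ act on $E$ through the first tensor factor in
\begin{equation}
E=F_i^\perp\oplus F_i
\cong(B\otimes_BF_i^\perp)\oplus(E_i^\circ\otimes_BF_i^\perp)
=E_i\otimes_BF_i^\perp .
\end{equation}
In particular, by definition,
\begin{equation}\label{eq:letter}
a\xi=\hat a\otimes\xi\in F_i,\qquad(a\in A_i^\circ,\ \xi\in F_i^\perp).
\end{equation}
These actions agree on $B$. The reduced amalgamated free product
$(A,\phi)=(*_B)_{i\in I}(A_i,\phi_i)$ is the C$^*$--algebra $A\subseteq\fl(E)$
that they generate, equipped with the conditional expectation
$\phi(a)=\langle1_B,a1_B\rangle$ onto $B$.

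By a \emph{word of type $(i,j)$} we mean a product
\begin{equation}\label{eq:word}
w=a_1\cdots a_p,\qquad(p\ge1,\ a_l\in A_{i_l}^\circ,\ i_l\ne i_{l+1}),
\end{equation}
with $i_1=i$ and $i_p=j$; the case $i=j$ is allowed. The expectation $\phi$
vanishes on words, which is to say that the $A_i$ are free. The linear span of
$B$ and the words is a $*$--algebra, as one sees by repeatedly splitting a
product of two neighboring letters from the same $A_i$ according to
$A_i=B+A_i^\circ$. This span is therefore dense in $A$.

\section{Free shifts are uniquely ergodic}
\label{sec:shift}

Now take $I=\ZZ$ and let all the pairs $(A_i,\phi_i)$ be copies of one unital
C$^*$--algebra $D$ with a conditional expectation onto $B$. The \emph{free
shift} is the automorphism $\alpha$ of $A$ that carries the copy of each
$d\in D$ in $A_i$ to its copy in $A_{i+1}$. It fixes $B$ pointwise and sends
words of type $(i,j)$ to words of type $(i+1,j+1)$. In particular,
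$\phi\circ\alpha=\phi$.

\begin{thm}\label{thm:main}
For every state $\omega$ of $A$,
\begin{equation}\label{eq:mix}
\lim_{k\to\infty}\omega(\alpha^k(a))=\omega(\phi(a)),\qquad(a\in A).
\end{equation}
Consequently, $A^\alpha=B$, and every state $\rho$ of $B$ has exactly one
$\alpha$--invariant state extension to $A$, namely $\rho\circ\phi$.
\end{thm}

\begin{proof}
Let $w=a_1\cdots a_p$ be a word of type $(i,j)$ and let $\xi\in F_j^\perp$.
Neighboring letters have different indices, so~\eqref{eq:letter} applies to
$a_p,\ldots,a_1$ in turn and gives
$w\xi=\hat a_1\otimes\cdots\otimes\hat a_p\otimes\xi\in F_i$. Thus
\begin{equation}\label{eq:corner}
w=wQ_j+Q_iw(1-Q_j).
\end{equation}

Extend $\omega$ to a state of $\fl(E)$, by the Hahn--Banach theorem. For
$x\in\fl(E)$ and a projection $Q$, the Cauchy--Schwarz inequality bounds both
$|\omega(xQ)|$ and $|\omega(Qx)|$ by $\|x\|\,\omega(Q)^{1/2}$.
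So~\eqref{eq:corner}, applied to the word $\alpha^k(w)$, yields
\begin{equation}\label{eq:CS}
|\omega(\alpha^k(w))|
\le\|w\|\big(\omega(Q_{j+k})^{1/2}+\omega(Q_{i+k})^{1/2}\big).
\end{equation}
Since the $Q_m$ are mutually orthogonal, $\sum_m\omega(Q_m)\le1$, and the
right--hand side of~\eqref{eq:CS} tends to $0=\omega(\phi(w))$. This
proves~\eqref{eq:mix} for words. It is trivial for $a\in B$, and it follows
for all $a\in A$ by linearity and density, the functionals involved being of
norm one.

If $\alpha(a)=a$, then~\eqref{eq:mix} says that every state takes the same
value at $a$ and at $\phi(a)$, so $a=\phi(a)\in B$. If $\omega$ is an
$\alpha$--invariant state of $A$ extending $\rho$, then~\eqref{eq:mix} says
that $\omega=\rho\circ\phi$. Finally, $\rho\circ\phi$ is such a state, because
$\phi\circ\alpha=\phi$.
\end{proof}

\section{Ergodic averages and a norm estimate}
\label{sec:aves}

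In~\cite[Theorem~3.2]{AD}, the unique extension of states is shown to be
equivalent to four other conditions. We do not need to quote that result,
since for the free shift all four can be read off from~\eqref{eq:mix}.

\begin{cor}
Let $\alpha$ be the free shift and put $N=\{x-\alpha(x)\mid x\in A\}$.
\begin{itemize}
\item[(i)] If $\rho$ is a bounded linear functional on $B$, then
$\rho\circ\phi$ is its only bounded, $\alpha$--invariant linear extension
to $A$.
\item[(ii)] $A=B+\overline N$; in particular, $B+N$ is dense in $A$.
\item[(iii)] $\frac1n\sum_{k=0}^{n-1}\alpha^k(a)\to\phi(a)$ in norm for every
$a\in A$.
\end{itemize}
\end{cor}

\begin{proof}
The states span the dual of $A$, so~\eqref{eq:mix} holds for every bounded
linear functional $\omega$. This gives~(i). It also shows that $a-\phi(a)$ is
the weak limit of the elements $a-\alpha^k(a)$ of $N$. The weak and norm
closures of a subspace coincide, so $a-\phi(a)\in\overline N$, which
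gives~(ii). The contractions $\frac1n\sum_{k=0}^{n-1}\alpha^k$ fix $B$ and send
$x-\alpha(x)$ to $\frac1n(x-\alpha^n(x))$. Hence they tend to zero pointwise on
$\overline N$, and~(iii) follows.
\end{proof}

If a rate of convergence is wanted, it can be had from~\eqref{eq:corner} by
the standard argument of Powers mentioned in the introduction
(compare~\cite{P} and~\cite[Lemma~A.2]{ELN}).

\begin{prop}\label{prop:norm}
In any reduced amalgamated free product, let $w_k$ be a word of type
$(i(k),j(k))$ for $k=1,\ldots,n$. Suppose that $i(1),\ldots,i(n)$ are distinct
and that $j(1),\ldots,j(n)$ are distinct. Then
\begin{equation}
\bigg\|\sum_{k=1}^nw_k\bigg\|\le2\bigg(\sum_{k=1}^n\|w_k\|^2\bigg)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
The identity~\eqref{eq:corner} used only~\eqref{eq:letter}, so it holds here.
Put $v_k=w_k(1-Q_{j(k)})$. Then $\sum_kw_k=X+Y$, where $X=\sum_kw_kQ_{j(k)}$
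and $Y=\sum_kQ_{i(k)}v_k$. By orthogonality of the projections,
\begin{equation}
XX^*=\sum_kw_kQ_{j(k)}w_k^*,\qquad Y^*Y=\sum_kv_k^*Q_{i(k)}v_k,
\end{equation}
and each of these has norm at most $\sum_k\|w_k\|^2$.
\end{proof}

\begin{rk}
Proposition~\ref{prop:norm} contains~\cite[Proposition~5.1]{AD}, in which the
words have a common length $p$, the constant is $2p+1$ rather than $2$, and
$\|w_k\|$ is replaced by the product of the norms of its letters. For the free
shift and a word $w$ of any length, it gives
\begin{equation}
\bigg\|\frac1n\sum_{k=0}^{n-1}\alpha^k(w)\bigg\|\le\frac{2\|w\|}{\sqrt n}.
\end{equation}
\end{rk}

\end{document}
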